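\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{fullpage}

\newcommand{\f}{\hat{f}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the characterization of rings with the uniqueness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonatomic congestion games with user-specific costs on bidirectional rings. Meunier and Pradeau proved that the equilibrium flows on such a ring are unique for all strictly increasing cost functions exactly when no arc lies on three routes. We give a short and self-contained proof of their theorem. Uniqueness follows by looking at one extremal route. For the converse, a single formula provides affine cost functions with two strict equilibria on every ring having an arc on three routes, and no case analysis is needed.
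\end{abstract}

\maketitle

\section{Introduction}

Drivers on a road network, or packets in a communication network, slow each other down when they take the same links. If everybody picks a cheapest route given the choices of the others, the outcome is a Nash equilibrium. Such a model predicts the traffic on a link only if all its equilibria agree on that traffic.

The model goes back to \citet{Wa52} and \citet{Be56}. When all users have the same strictly increasing cost functions, the equilibrium flows are unique. With user-specific costs, the answer depends on the network. \citet{Mi00} and \citet{Ko04} obtained uniqueness for parallel routes, and \citet{Mi05} determined all the two-terminal networks on which it holds whatever the costs are, a feature he called the {\em uniqueness property}. \citet{MP14} then turned to several origin-destination pairs and characterized the rings with this property. For atomic users who can split their demand, related uniqueness results are due to \citet{RiSh07}, \citet{HT18}, and \citet{Ha26}.

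Our aim is to prove the theorem of Meunier and Pradeau more simply. Their proof, the only one we know of, partitions the arcs according to the origin-destination pairs using them. It obtains uniqueness from an auxiliary lemma and an iterative argument, and non-uniqueness from five families of cost functions, checked in six tables. The proof below needs none of these steps and relies on no earlier result. It does keep several of their ideas, in particular their two strategy profiles; Section~\ref{subsec:compare} says what is borrowed and what is new.

\section{Preliminaries on graphs}

Graphs are finite and have no loops. The {\em directed version} of an undirected graph $G=(V,E)$ has two opposite arcs for each edge. We write $A$ for the set of these arcs and call them the arcs of $G$. A {\em path} is directed and visits no vertex twice. We identify a path having at least one arc with its set of arcs, which determines its first and last vertices.

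When $G$ is a cycle, also called a {\em ring}, we fix a direction of travel around it. Arcs and paths are {\em positive} if they follow this direction and {\em negative} otherwise. All the arcs of a path have the sign of that path.

\section{Model}

We use the model of \citet{MP14}. A network consists of an undirected {\em supply graph} $G=(V,E)$ and a {\em demand digraph} $H=(T,L)$, where $T\subseteq V$ and $H$ has neither loops nor repeated arcs. The elements of $L$ are the {\em OD-pairs}. The {\em routes} of an OD-pair $(o,d)$ are the paths from $o$ to $d$ in the directed version of $G$.

The {\em users} form a bounded interval $I$ of positive length, with Lebesgue measure $\lambda$. It is partitioned into measurable, possibly empty, sets $I_\ell$, $\ell\in L$. A {\em strategy profile} is a measurable map $\sigma$ assigning a route of $\ell$ to each user in $I_\ell$. It induces on each arc $a$ the {\em flow} $f_a=\lambda\{i\in I:\,a\in\sigma(i)\}$.

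Each user $i$ has on each arc $a$ a continuous and strictly increasing {\em cost function} $c_a^i:\mathbb{R}_+\to\mathbb{R}_+$, with $c_a^i(x)$ measurable in $i$. Users with identical cost functions form a {\em class}. Under the flows $f=(f_a)_{a\in A}$, a route $r$ costs user $i$
$$c_r^i(f)=\sum_{a\in r}c_a^i(f_a).$$
The profile $\sigma$ is an {\em equilibrium} if, for every user $i$, the route $\sigma(i)$ is a cheapest one among the routes of the OD-pair of $i$. The equilibrium is {\em strict} if $\sigma(i)$ is always the only cheapest one.

\section{Results}

The pair $(G,H)$ has the {\em uniqueness property} if, however the partition of $I$ and the cost functions are chosen, any two equilibria induce the same flow on every arc. Section~\ref{sec:proof} is devoted to the following statement, which is Theorem~1 of \citep{MP14}.

\begin{theorem}[Meunier and Pradeau]\label{thm:main}
Let $G$ be a cycle and let $H$ be any demand digraph. Then $(G,H)$ has the uniqueness property if and only if no arc of $G$ lies on three or more routes.
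\end{theorem}

As in the original proof, the counterexamples have three classes, affine cost functions, and strict equilibria. The uniqueness argument also applies to games without an underlying graph (Proposition~\ref{prop:two}).

\section{Proof of the characterization}\label{sec:proof}

\subsection{Proof strategy and two preliminary claims}

The two implications of Theorem~\ref{thm:main} are Propositions~\ref{prop:uniq} and~\ref{prop:nonuniq} below. Throughout this section $G$ is a cycle, so every OD-pair has exactly two routes, one of each sign. If $r$ is one of them, $\bar r$ denotes the other. We say that an OD-pair {\em uses} an arc if one of its routes contains this arc. The following two claims serve only for the counterexample.

\begin{claim}\label{claim:edge}
An OD-pair uses exactly one of the two arcs arising from any given edge.
\end{claim}

\begin{proof}
The origin and the destination cut the cycle into two parts, and each route runs once through one of them.
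\end{proof}

\begin{claim}\label{claim:arcs}
Any three distinct OD-pairs can be numbered $1,2,3$ in such a way that some arc $a_2$ is used by $1$ and $2$ but not by $3$, and some arc $a_3$ is used by $1$ and $3$ but not by $2$.
\end{claim}

\begin{proof}
Say that one of the three pairs is {\em left out} if some arc is used by the other two and not by it. Take any two of the pairs. Their positive routes differ, so by Claim~\ref{claim:edge} they use opposite arcs of some edge. The third pair uses exactly one of these arcs, and therefore one of the first two is left out. Hence at most one pair is not left out, and we give the numbers $2$ and $3$ to pairs that are.
\end{proof}

\subsection{If no arc lies on three routes, the equilibrium flows are unique}

\begin{proposition}\label{prop:uniq}
If every arc of $G$ lies on at most two routes, then $(G,H)$ has the uniqueness property.
\end{proposition}

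\begin{proof}
Let $\sigma$ and $\hat\sigma$ be equilibria, with flows $f$ and $\f$. For a route $r$, put $\delta_r=\lambda(\hat\sigma^{-1}(r))-\lambda(\sigma^{-1}(r))$. Then $\delta_{\bar r}=-\delta_r$, and for every arc $a$
\begin{equation}\label{eq:diff}
\f_a-f_a=\sum_{\text{routes }s\,\ni\, a}\delta_s.
\end{equation}
Call $a$ {\em changed} if $\f_a\neq f_a$, and suppose that a changed arc exists. Among the routes containing a changed arc, choose $r$ with $|\delta_r|$ maximal. By~\eqref{eq:diff} we have $\delta_r\neq0$, and after exchanging $\sigma$ and $\hat\sigma$ if necessary, $\delta_r>0$.

For a changed arc $a$, the sum in~\eqref{eq:diff} has at most two terms, each of absolute value at most $\delta_r$. One of them is $\delta_r$ if $a\in r$, and one of them is $-\delta_r$ if $a\in\bar r$. Consequently $\f_a\geq f_a$ on all arcs of $r$, strictly on at least one, and $\f_a\leq f_a$ on all arcs of $\bar r$.

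Since $\delta_r>0$, some user $i$ has $\sigma(i)=\bar r$ and $\hat\sigma(i)=r$. For this user,
$$c_r^i(f)<c_r^i(\f)\leq c_{\bar r}^i(\f)\leq c_{\bar r}^i(f)\leq c_r^i(f).$$
The first and third inequalities hold because the cost functions are strictly increasing, the second and fourth because $\hat\sigma$ and $\sigma$ are equilibria. This is a contradiction.
\end{proof}

\subsection{If some arc lies on three routes, the equilibrium flows need not be unique}\label{subsec:nonuniq}

The idea is to make each class sensitive to essentially one arc, and to arrange that this arc is less congested when the class takes it than when the class avoids it.

\begin{proposition}\label{prop:nonuniq}
If some arc of $G$ lies on at least three routes, then there is a game on $(G,H)$ with three classes and affine cost functions that has two strict equilibria with different flows.
\end{proposition}

\begin{proof}
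Let $a_1$ lie on three routes. They belong to three distinct OD-pairs, since $r$ and $\bar r$ never share an arc. Number these pairs and choose $a_2$ and $a_3$ as in Claim~\ref{claim:arcs}. For $k=1,2,3$, let $r_k$ be the route of pair $k$ containing $a_k$, and let $b_k$ be any arc of $\bar r_k$.

\medskip\noindent{\em The cost functions.}
Changing the unit of flow, we may assume that $\lambda(I)=7$. Class $k$ consists of the users of pair $k$ and has measure $m_k$, where $(m_1,m_2,m_3)=(3,2,2)$. The other OD-pairs get no users. With $\eps=1/(14|E|)$, the cost functions of class $k$ are
\begin{equation}\label{eq:cost}
c_a^k(x)=\eps x+
\begin{cases}
x & \text{if }a=a_k,\\
m_k+\frac12 & \text{if }a=b_k,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
They are affine, nonnegative, and strictly increasing. A route has fewer than $|E|$ arcs and no flow exceeds $7$, so the terms $\eps x$ contribute less than $\frac12$ to the cost of any route.

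\medskip\noindent{\em The two strategy profiles.}
In one profile, class $1$ takes its positive route while classes $2$ and $3$ take their negative routes. In the other, all three choices are reversed. Thus $a_1$ carries class $1$ alone in one profile, and classes $2$ and $3$ in the other. For $k=2,3$, the arc $a_k$ carries class $k$ alone in one profile, and class $1$ alone in the other. As $m_2+m_3=m_1+1$ and $m_1=m_2+1=m_3+1$, we get for each $k\in\{1,2,3\}$
\begin{equation}\label{eq:flow}
f_{a_k}=
\begin{cases}
m_k & \text{in the profile where class $k$ takes $r_k$,}\\
m_k+1 & \text{in the profile where class $k$ takes $\bar r_k$.}
\end{cases}
\end{equation}
In particular, the two profiles induce different flows.

\medskip\noindent{\em Both profiles are equilibria.}
Fix $k$. By~\eqref{eq:cost} and~\eqref{eq:flow},
\begin{align*}
c_{r_k}^k(f)&<m_k+\tfrac12\leq c_{\bar r_k}^k(f) &&\text{in the profile where class $k$ takes $r_k$,}\\
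c_{\bar r_k}^k(f)&<m_k+1\leq c_{r_k}^k(f) &&\text{in the profile where class $k$ takes $\bar r_k$.}
\end{align*}
In both profiles, every user is therefore on the strictly cheaper route.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
As observed in \citep{MP14}, one may also require every OD-pair to have users. Keep the three classes above, and share additional users of total measure $\eta>0$ among the remaining pairs. Give them the cost $x$ on positive arcs and $x+(7+\eta)|E|$ on negative arcs, so that they always strictly prefer their positive routes. Placing them there raises the flow on each arc by at most $\eta$, and by the same amount in both profiles. For small $\eta$, the three classes keep their strict preferences, and the two equilibria still have different flows.
\end{remark}

\section{Discussion}

\subsection{Relation with earlier proofs}\label{subsec:compare}

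The proof of Proposition~\ref{prop:uniq} rests on the same fact as that of \citet{MP14}: on an arc shared by two OD-pairs, the shift of one pair can be outweighed only by a larger shift of the other. They iterate this fact, and their Lemma~1 separates off the case where no flow seen by a user changes. Maximizing over the routes that contain a changed arc replaces both the iteration and the lemma. The closing chain of inequalities is the usual one for parallel routes; see \citep{Mi00,Ko04}, and \citep{HT18} for an atomic version.

In Proposition~\ref{prop:nonuniq}, the ratio $3:2:2$, the two profiles, and the existence of the arcs $a_1,a_2,a_3$ all come from Section~5.3 of \citep{MP14}; our two claims correspond to their Claims~1, 3, and~4. One heavier class moving against two lighter ones also appears in earlier two-terminal examples, see \citep{Ko04} and the variant in \citep[Example~2]{CC19}. That small extra costs preserve a strict equilibrium is a standard remark, used in Section~7.1 of \citep{MP14} to handle minors.

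What is new is to base the costs on the identity~\eqref{eq:flow}, which has the same form for the three classes and does not depend on the signs of $a_1,a_2,a_3$. Class $k$ then only compares the flow on $a_k$ with the threshold $m_k+\frac12$. The rest of the ring plays no role, and so the cases and the tables disappear.

\subsection{When each user has two strategies}

The proof of Proposition~\ref{prop:uniq} uses neither the graph nor the signs of the arcs. Reading ``resource'' for ``arc'' and ``strategy of a given type'' for ``route'', it proves the following.

\begin{proposition}\label{prop:two}
Consider a nonatomic congestion game with finitely many resources and strictly increasing user-specific cost functions. Suppose that the users are divided into finitely many types, each having two strategies. If every resource belongs to at most two strategies, counted separately for each type, then all equilibria induce the same flows.
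\end{proposition}

Proposition~2 of \citep{MP14} is a statement of this kind, with the further hypothesis that the resources are split into two sets, each user having one strategy inside each set. That hypothesis is thus not needed.

In both statements, a strategy shared by several types has to be counted several times. Indeed, take three resources $a_1,a_2,a_3$ and three types, with $r_k=\{a_k\}$ for $k=1,2,3$, with $\bar r_1=\{a_2,a_3\}$, and with $\bar r_2=\bar r_3=\{a_1\}$. No resource belongs to three distinct sets of this list. Yet, with measures $3,2,2$, the profiles $(r_1,r_2,r_3)$ and $(\bar r_1,\bar r_2,\bar r_3)$ satisfy~\eqref{eq:flow}, so the costs~\eqref{eq:cost} with a small $\eps$ make both of them equilibria.

\end{document}
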